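# The dimension of $d$-central subspaces of division algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman and Ure conjectured that the largest $d$-central subspace of a division tensor product of $n$ symbol algebras of degree $d$ has dimension $dn+1$. We prove this for the generic tensor product, for every prime power $d$ and every $n$. The conjecture is false in general: for $d=6$ the generic value is exactly $\max(6n+1,\,7n-2)$. We also prove the bound $5$ for every division algebra of degree $4$ over a field containing $\sqrt{-1}$ of characteristic not $2$, and a linear bound for division algebras of any degree in characteristic $0$.

## 1. Introduction

Throughout, $F$ is a field containing a primitive $d$th root of unity $\zeta$. A subspace $V$ of a central division $F$-algebra is **$d$-central** (or *Kummer*) if $v^d\in F$ for all $v\in V$.

Let $A=\bigotimes_{i=1}^n(\alpha_i,\beta_i)_{d,F}$ be a division algebra, with standard generators $x_i,y_i$. The **standard spaces**
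$$V_0=F,\qquad V_i=F[x_i]y_i+V_{i-1}x_i$$
are $d$-central, and $\dim V_n=dn+1$. Matzri [M] used them to bound symbol length over $C_r$ fields.

We call $A$ **generic** if $F=K(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$ is a rational function field over a field $K$ of characteristic $0$. Let $\kappa(d,n)$ be the largest dimension of a $d$-central subspace of the generic algebra.

### Previous results

Chapman's thesis [C1, Ch. 2, §4] proves that a $4$-central subspace of a division algebra of degree $4$ has dimension at most $5$, *provided that it contains a pair of standard generators*. It also proves the bound $3n+1$ for $3$-central spaces spanned by monomials [C1, Ch. 2, §6].

Matzri [M] conjectured the bound $d+1$ for a division symbol algebra. Chapman and Ure [CU, Conjecture 1.1] conjectured the bound $dn+1$ for every division tensor product in characteristic $0$. To my knowledge, the known cases are:

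- **Arbitrary division algebras:** $d=2$ (classical), and $(d,n)=(3,1)$ (see [MV]).
- **Generic algebras:** $d=3$ [C2]; $d=4$ [CU]; and $n=1$ with $d$ prime [CGMRV].

### New results

**Theorem A.** For every prime power $d$ and every $n$, $\kappa(d,n)=dn+1$.

**Theorem B.** Every division tensor product of $n$ symbol algebras of degree $6$ contains a $6$-central subspace of dimension $7n-2$. Hence the Chapman–Ure conjecture fails for $d=6$ and all $n\ge4$. Moreover,
$$\kappa(6,n)=\max(6n+1,\,7n-2).$$

**Theorem C.** Let $F$ contain a primitive fourth root of unity. Every $4$-central subspace of every central division $F$-algebra of degree $4$ has dimension at most $5$.

**Theorem D.** Let $\operatorname{char}F=0$. Every $d$-central subspace of a central division $F$-algebra of degree $d\ge3$ has dimension at most $2d-2$. If $d\ge5$ is odd, the dimension is at most $2d-3$.

Theorem C removes the hypothesis from the theorem in [C1] and proves Matzri's conjecture in degree $4$. I do not settle that conjecture for arbitrary algebras of degree $d\ge5$, nor determine $\kappa(d,n)$ when $d\ge10$ is not a prime power.

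### A remark on the definition

In [C1] one also requires that no smaller power of a nonzero $v\in V$ be central. The two definitions are related as follows.

Let $V\neq0$ be $d$-central in a division algebra of degree $d^n$. For $v\ne0$, let $e(v)\mid d$ be the least exponent with $v^{e(v)}\in F$. By Kummer theory, $v$ has degree $e(v)$ over $F$. Since $F$ is infinite, some value $e$ occurs on a Zariski dense subset of $V$. Therefore $f(v)=v^e$ is an $F$-valued form, and the reduced characteristic polynomial of $v$ is
$$(t^e-f(v))^{d^n/e}\tag{1}$$
for all $v\in V$, also after extending scalars.

In particular $\operatorname{Trd}(v^j)=0$ for $0<j<e$, so $e(v)=e$ for every $v\ne0$. Our upper bounds hold for all $e$, and our examples have $e=d$. Thus all four theorems hold with either definition.

## 2. Monomial spaces

The value $\kappa(d,n)$ is attained by a subspace spanned by monomials in the $x_i,y_i$ ([C2, Theorem 4.1]; see [CU, Remark 2.2]). Monomials span a $d$-central space exactly when each of their symmetrized products of degree $d$ is zero or central. This depends only on their exponents modulo $d$, so we may work with complex matrices.

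Let $G=(\mathbb Z/d)^{2n}$, with its standard symplectic form $\omega$. For $s\in G$, let $X_s\in GL_{d^n}(\mathbb C)$ be the corresponding monomial, normalized so that $X_0=1$ and
$$X_s^d=1,\qquad X_sX_t=\zeta^{\omega(s,t)}X_tX_s\in\mathbb C^\times X_{s+t},\qquad \operatorname{tr}X_s=0\ \ (s\ne0).$$
Call $S\subset G$ a **Kummer set** if $(\sum_{s\in S}a_sX_s)^d$ is scalar for all $a_s\in\mathbb C$. Then $\kappa(d,n)$ is the largest size of a Kummer set. Fix a Kummer set $S$.

Let $\gamma$ be a multiset of elements of $S$, with size $|\gamma|$ and sum $\sigma(\gamma)\in G$. For a word $w=s_1\cdots s_j$, put $X_w=X_{s_1}\cdots X_{s_j}$. Let $P_\gamma$ be the sum of the $X_w$ over all words of content $\gamma$.

For $D\mid d$, call $\gamma$ **$D$-balanced** if $\omega(\sigma(\gamma),s)\equiv0\pmod D$ for all $s\in\gamma$. If $\gamma$ is $d$-balanced, then $X_w$ is unchanged when a word $w$ of content $\gamma$ is rotated cyclically.

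**Lemma 1.** If $\gamma$ is $d$-balanced and $P_\gamma\ne0$, then $\sigma(\gamma)=|\gamma|s$ for every $s\in\gamma$.

*Proof.* Put $Z=X_{\sigma(\gamma)}$ and $j=|\gamma|$. Let $v(a)=\sum a_tX_t$, summed over the distinct elements of $\gamma$. Then $v(a)$ commutes with $Z$, and $v(a)^d=f(a)$ is scalar. The polynomial $\operatorname{tr}(Z^{-1}v(a)^j)$ is nonzero, because $\operatorname{tr}(Z^{-1}P_\gamma)\neq0$ is one of its coefficients.

Near the point where $v(a)=X_s$, put $u(a)=f(a)^{-1/d}v(a)$. The trace of $Z^{-1}u(a)^j$ is a sum of $d^n$ roots of unity of order dividing $d$. By continuity it is constant, and the constant is nonzero. Thus $\operatorname{tr}(Z^{-1}X_s^j)\ne0$. ∎

The difficulty is that $P_\gamma$ may vanish by cancellation. The next lemma controls this.

**Lemma 2.** Let $d=DN$, where $N\ge1$ is a power of a prime $p$. Let $\gamma$ be $D$-balanced, with multiplicities of greatest common divisor $1$, and let $Y$ be one fixed product of content $\gamma$. Choose a word $w$ from each rotation class of words of content $\gamma$, write $X_w=\zeta^{e(w)}Y$, and put
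$$c_\gamma=\sum_w\zeta^{Ne(w)}.$$
If $c_\gamma\notin p\mathbb Z[\zeta]$, then $\sigma(\gamma)\equiv|\gamma|s\pmod D$ for every $s\in\gamma$.

*Proof.* The multiset $N\gamma$ is $d$-balanced. A word of content $N\gamma$ is the $r$th power of a primitive word for some $r\mid N$, and its rotation class has $N|\gamma|/r$ elements. The classes with $r=N$ are those of the words $w^N$. Therefore
$$P_{N\gamma}\in|\gamma|\,\bigl(c_\gamma+p\mathbb Z[\zeta]\bigr)\,Y^N.$$
So $P_{N\gamma}\ne0$, and Lemma 1 applies. ∎

**Lemma 3.**

(a) If $D\mid d$ and $s,t\in S$ satisfy $\omega(s,t)\equiv0\pmod D$, then $s\equiv t\pmod D$.

Now let $d=p^k$, and let $S_l$ be the image of $S$ modulo $p^l$.

(b) Let $\gamma$ be $p$-balanced, with $|\gamma|\le p$, and suppose it contains two elements that are distinct modulo $p$. Then $|\gamma|=p$ and $\sigma(\gamma)\equiv0\pmod p$.

(c) Let $D\mid d$, and let $x,y,z\in S$ be distinct, with $x\not\equiv y\pmod p$. If $i,j\ge1$ and $ix+jy+z$ is orthogonal to $x$ and $y$ modulo $D$, then $i+j+1\ge D$.

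(d) For $1\le l<k$, each fibre of $S_{l+1}\to S_l$ has at most $p$ elements.

*Proof.* (a) Assume $s\neq t$. Let $e$ be the order of $\omega(s,t)$, so that $e\mid d/D$. The $q$-binomial theorem gives $(aX_s+bX_t)^e=a^eX_s^e+b^eX_t^e$. The multiset with $e$ copies each of $s$ and $t$ is $d$-balanced and has $P_\gamma=2X_s^eX_t^e$. Lemma 1 gives $e(s-t)=0$.

(b) It suffices to treat the multiset obtained by dividing the multiplicities by their greatest common divisor. The number of rotation classes is then $(|\gamma|-1)!/\prod_s\gamma_s!$, where the $\gamma_s<p$ are the multiplicities. This number is prime to $p$, and $c_\gamma$ is congruent to it modulo $1-\zeta$. Lemma 2, applied to two elements distinct modulo $p$, shows that $p$ divides $|\gamma|$ and that $\sigma(\gamma)\equiv0$.

(c) Suppose $i+j+1<D$. The multiset with multiplicities $(i,j,1)$ is $D$-balanced. Represent its rotation classes by the words ending in $z$. Up to a root of unity, $c_\gamma$ is then the Gaussian binomial coefficient $\binom{i+j}{i}_\xi$. Here $\xi$ is a primitive $D$th root of unity, by (a).

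This coefficient is a product of values $\Phi_r(\xi)$ of *distinct* cyclotomic polynomials, with $2\le r<D$. Let $\nu$ be the valuation on $\mathbb Q(\zeta)$ with $\nu(p)=1$. Since $\Phi_r(\xi)\equiv\Phi_r(1)\pmod{1-\zeta}$, we have $\nu(\Phi_r(\xi))=0$ unless $r$ is a power of $p$. Hence
$$\nu(c_\gamma)\le\nu\left(\frac{\xi^{D/p}-1}{\xi-1}\right)<\frac1{p-1}\le1.$$
Lemma 2 gives $(i+j+1)(x-y)\equiv0\pmod D$, a contradiction.

(d) Let $s,t,t'\in S$ be congruent modulo $p^l$. Then
$$\omega(t,t')\equiv\omega(s,t')-\omega(s,t)\pmod{p^{l+1}}.$$
By (a), the map $t\mapsto\omega(s,t)$ embeds the fibre in $p^l\mathbb Z/p^{l+1}\mathbb Z$. ∎

## 3. The structure modulo an odd prime

Let $p$ be odd. Call $T\subset\mathbb F_p^{2n}$ **admissible** if it has the following two properties.

- **(A1)** $\omega(x,y)\ne0$ for distinct $x,y\in T$.
- **(A2)** Every $p$-balanced multiset in $T$ with at least two distinct elements and size at most $p$ has size $p$ and sum $0$.

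If $d=p^k$, then $S_1$ is admissible by Lemma 3.

Call $x$ an **apex** of the triple $\{x,y,z\}$ if $\omega(x,y)=\omega(x,z)$. The next two lemmas extend to all $n$ the analysis of small configurations carried out for $n=1$ in [CGMRV]. The reduction modulo $1-\zeta$ in Lemma 3(b) also comes from that paper.

Write $[a]\in\{0,\dots,p-1\}$ for the residue of $a$. We use the *terminal lemma* of White and Morrison–Stevens [MS]:

> If $a_1,a_2,a_3\in\mathbb F_p^\times$ and $[ta_1]+[ta_2]+[ta_3]>p$ for all $t\in\mathbb F_p^\times$, then two of the $a_i$ have sum $0$.

**Lemma 4.** Any three elements of an admissible set lie on an affine line or have an apex.

*Proof.* Put $(a_1,a_2,a_3)=(\omega(y,z),\omega(z,x),\omega(x,y))$. For each $t\ne0$, the multiset in $x,y,z$ with multiplicities $[ta_i]$ is $p$-balanced.

If $\sum a_i=0$, this multiset has size $p$ for $t=1$ or $t=-1$. Then (A2) gives $a_1x+a_2y+a_3z=0$, so the points are collinear.

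Otherwise the size is never $p$, so by (A2) it always exceeds $p$. The terminal lemma gives, say, $a_2+a_3=0$. Then $x$ is an apex. ∎

A **long line** of $T$ is an intersection of $T$ with an affine line that has at least three points.

**Lemma 5.** If $L$ is a long line of an admissible set $T$, with direction $u$, then $u\perp T\setminus L$.

*Proof.* Parametrize the line as $x_t=x_0+tu$, with $\omega(x_0,u)=1$. Then $\omega(x_t,x_{t'})=t'-t$.

Suppose that $z\in T\setminus L$ has $\omega(u,z)\ne0$. Moving $x_0$ along the line, we may assume that $\omega(x_t,z)=(\lambda-1)t$ with $\lambda\ne1$.

For distinct $x_t,x_{t'}\in L$, the triple $\{x_t,x_{t'},z\}$ has an apex, which is not $z$. Hence $t'=\lambda t$ or $t=\lambda t'$. It follows that multiplication by $\lambda$ cyclically permutes any three parameters $t_1,t_2,t_3$ of points of $L$. So $\lambda$ has order $3$, $p\geq7$, and $t_1+t_2+t_3=0$.

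Put $m=[\lambda^2]-1$. Since $\lambda^2\ne1,-1,-2$, we have $1\le m\le p-4$. The sum $\sigma=x_{t_1}+x_{t_2}+x_{t_3}+mz$ satisfies
$$\omega(\sigma,z)=0,\qquad \omega(x_t,\sigma)=-3t+(\lambda^2-1)(\lambda-1)t=0.$$
This is a $p$-balanced multiset of size $m+3<p$, contrary to (A2). ∎

We also use the following consequence of Gallai's partition theorem ([G]; see [GS]):

> If an edge colouring of a finite complete graph has no triangle with three different colours, then at most two colours form connected spanning subgraphs.

**Lemma 6.** Let $T$ lie in a symplectic $\mathbb F_p$-space of dimension $2r$. Suppose that $T$ satisfies (A1) and that every triple has an apex. Then $|T|\le4r+1$. If $p=3$, then $|T|\le2r+1$.

*Proof.* We use induction on $|T|$, and may assume $|T|\ge2$. Call $M\subset T$ a *module* if $\omega(z,\cdot)$ is constant on $M$ for each $z\in T\setminus M$. Choose a module $M$ that is minimal subject to $|M|\ge2$. Let $U$ be the span of the differences of its elements. We claim that
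$$\dim U\ge|M|/2.\tag{2}$$

Colour each pair $x,y\in M$ by $\pm\omega(x,y)$. No triangle has three colours, because it has an apex.

Let $C$ be a connected component of one colour, with $|C|\ge2$. If $z\in M\setminus C$ and $xy$ is an edge of that colour in $C$, then the apex of $\{x,y,z\}$ must be $z$. Thus $C$ is a module, and $C=M$. By Gallai's theorem there are at most two colours, say $\pm a$ and $\pm b$.

Define
$$x<_1y\iff\omega(x,y)\in\{a,b\},\qquad x<_2y\iff\omega(x,y)\in\{a,-b\},$$
omitting $b$ if there is only one colour. Both relations are tournaments without cyclic triangles, so both are linear orders. Together they determine $\omega$ on $M$.

Let $x,y$ be consecutive for $<_2$. The function $\omega(x-y,\cdot)$ on $M$ vanishes outside the closed $<_1$-interval with endpoints $x,y$, and it is nonzero at both endpoints. Such functions with distinct right endpoints are therefore linearly independent. So are those with distinct left endpoints.

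Every element of $M$ is an endpoint of one of these intervals. Hence there are at least $|M|/2$ distinct right endpoints or at least $|M|/2$ distinct left endpoints. This proves (2).

The set $T\setminus M$ lies in $U^\perp$. By (A1) it embeds in the symplectic space $U^\perp/(U\cap U^\perp)$, of dimension $2r'\le2r-\dim U$. By induction,
$$|T|\le2\dim U+4r'+1\le4r+1.$$

If $p=3$, there is only one colour, and two consecutive elements form a module. Thus $|M|=2$ and $r'\le r-1$, which gives $|T|\le2r+1$. ∎

**Proposition 7.** An admissible set $T\subset\mathbb F_p^{2n}$ has at most $pn+1$ elements. If equality holds, $T$ is the disjoint union of $n$ full affine lines and one point, and this point lies in the span of the directions of the lines.

*Proof.* Let $L_1,\dots,L_r$ be the long lines, with directions $u_1,\dots,u_r$. The function $\omega(u_i,\cdot)$ is a nonzero constant on $L_i$, and it vanishes on $T\setminus L_i$.

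For $j\ne i$ it vanishes at two points of $L_j$, hence on all of $L_j$. So the $L_i$ are disjoint, and the $u_i$ are independent and pairwise orthogonal. Let $U$ be their span.

The remaining points lie in $U^\perp$ and embed in $U^\perp/U$. Every triple of them has an apex, so Lemma 6 gives
$$|T|\le pr+(p-1)(n-r)+1\le pn+1.$$
Equality forces $r=n$, all lines full, and exactly one remaining point. That point lies in $U^\perp=U$. ∎

## 4. Proof of Theorem A

Let $d=p^k$. The standard space gives the lower bound, so we must prove $|S|\le dn+1$.

### Odd $p$

By Lemma 3(d), the fibres of $S\to S_1$ have at most $p^{k-1}$ elements. We are done if $|S_1|\le pn$.

Otherwise $S_1$ consists of $n$ full lines and one further point, as in Proposition 7. It suffices to show that this point has only one lift to $S$.

Suppose it has two lifts $x$ and $x'=x+p^lu$, where $1\le l<k$ and $u\not\equiv0\pmod p$. By Lemma 3(a), $\omega(x,u)\not\equiv0\pmod p$. We claim that every $y\in S$ with $y\not\equiv x\pmod p$ satisfies
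$$\omega(y,u)\equiv0\quad\text{or}\quad\omega(y,u)\equiv\omega(x,u)\pmod p.\tag{3}$$

Choose $a,b\in\{0,\dots,p-1\}$ with
$$a\,\omega(x,y)\equiv\omega(y,u),\qquad b\,\omega(x,y)\equiv-\omega(x,u)\pmod p.$$
Then $b\ne0$, and we may assume $a\ne0$. The element
$$(p^la-1)x+p^lb\,y+x'=p^l(ax+by+u)$$
is orthogonal to $x$ and $y$ modulo $p^{l+1}$. Lemma 3(c) gives $a+b\ge p$.

Exchanging $x$ and $x'$ replaces $(a,b)$ by $(p-a,p-b)$, so also $a+b\le p$. Thus $a\equiv-b$, which proves (3).

By (3), the affine function $\omega(\cdot,u)$ takes at most two values on each of the $n$ full lines. Since $p\geq3$, it is constant on each. So $u$ is orthogonal modulo $p$ to all their directions, and hence to $x$. This is a contradiction.

### The prime $2$

By Lemma 3(a), the Gram matrix of $S_1$ has zeros on the diagonal and ones elsewhere. Over $\mathbb F_2$ such a matrix is nonsingular in even size. In odd size its kernel is spanned by $(1,\dots,1)$. Hence
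$$|S_1|\le2n+1,\quad\text{and in case of equality the elements of $S_1$ sum to $0$}.\tag{4}$$

We prove $|S_l|\le2^ln+1$ by induction on $l$. Suppose this holds for $l$ but fails for $l+1\le k$. By Lemma 3(d), $|S_l|=2^ln+1$, every element of $S_l$ has two lifts to $S_{l+1}$, and $|S_1|=2n+1$.

Over each point of $S_1$, choose elements $x$ and $x'=x+2^lu_x$ of $S$, with $u_x\not\equiv0\pmod2$. Let $R$ be the set of the $2n+1$ chosen elements $x$. Put
$$\phi_x(y)=\omega(u_x,y)\bmod2,\qquad C_x=\{y\in R:\phi_x(y)=1\}.$$
Then $x\in C_x$ by Lemma 3(a), and $|C_x|$ is even by (4).

Put $D=2^{l+1}$, and take distinct $x,y,z\in R$. The odd residues
$$i=\frac{\omega(y,z)}{\omega(x,y)},\qquad j=\frac{\omega(z,x)}{\omega(x,y)}\pmod D$$
make $ix+jy+z$ orthogonal to $x$ and $y$ modulo $D$.

Replacing $x$ by $x'$, or $y$ by $y'$, changes $(i,j)$ by $D/2$ times
$$\bigl(\phi_x(y),\ \phi_x(y)+\phi_x(z)\bigr),\quad\text{respectively}\quad\bigl(\phi_y(x)+\phi_y(z),\ \phi_y(x)\bigr).$$
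If both replacements are made, the changes add.

These two vectors must be dependent in $\mathbb F_2^2$. Otherwise we could arrange $0<i,j<D/2$, contrary to Lemma 3(c). This has two consequences.

- If $y\in C_x$, then $C_y\subset C_x$. Indeed, an element $z\in C_y\setminus C_x$ would give the vector $(1,1)$ and one of $(1,0),(0,1)$.
- If $y\notin C_x$ and $x\notin C_y$, then $C_x\cap C_y=\emptyset$. Indeed, a common element $z$ would give $(0,1)$ and $(1,0)$.

So any two of the sets $C_x$ are nested or disjoint. The maximal ones partition $R$ into sets of even size. But $|R|=2n+1$ is odd. This contradiction proves Theorem A. ∎

## 5. Proof of Theorem B

### The construction

Write $A=B\otimes C$, where $B$ is generated by the $x_i^3,y_i^3$ and $C$ by the $x_i^2,y_i^2$. Then $B$ is a product of $n$ quaternion algebras, and $C$ is a product of $n$ symbol algebras of degree $3$.

The standard $2$-central space of $B$ has a basis $g_0,\dots,g_{2n}$ of pairwise anticommuting monomials. Put $W=\langle g_1,\dots,g_{2n}\rangle$.

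Let $x,y$ generate the last factor of $C$, with $yx=\rho xy$ for a primitive cube root of unity $\rho$. Let $V'$ be the standard $3$-central space of the other $n-1$ factors. Define
$$V=Wy\ \oplus\ Wxy\ \oplus\ V'g_0x.$$
Its dimension is $2n+2n+(3n-2)=7n-2$.

Write $v\in V$ as $u+u'$, where $u=(P+Qx)y$ with $P,Q\in W$, and $u'=v'g_0x$ with $v'\in V'$. We have $uu'=-\rho\,u'u$, and $-\rho$ has order $6$. Hence $v^6=u^6+u'^6$. Clearly $u'^6\in F$, and $u^6\in F$ if $P=0$.

Suppose $P\ne0$, and put $w=QP^{-1}$ and $\bar w=P^{-1}Q$. Then
$$w+\bar w=(PQ+QP)P^{-2}\in F,\qquad w\bar w=Q^2P^{-2}\in F.$$
Conjugation by $Py$ exchanges $w$ and $\bar w$, and multiplies $x$ by $\rho$. Since $u=(1+wx)Py$,
$$u^6=\prod_{j=0,2,4}(1+\rho^jwx)\prod_{j=1,3,5}(1+\rho^j\bar wx)\cdot(Py)^6=(1+w^3x^3)(1+\bar w^3x^3)P^6y^6.$$
This is symmetric in $w$ and $\bar w$, so it lies in $F$.

Thus $V$ is $6$-central. It contains $g_1y$, so $e=6$ in (1). Together with the standard space, this gives the lower bound for $\kappa(6,n)$.

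### The upper bound

Let $S$ be a Kummer set for $d=6$, with images $\Gamma$ modulo $2$ and $T$ modulo $3$. View $S$ as the edge set of a bipartite graph on $\Gamma\sqcup T$. As in (4), $|\Gamma|\le2n+1$.

For $x,y\in T$, write $x\to y$ if $\omega(x,y)=1$. By Lemma 3(a), this is a tournament.

The only multisets to which (A2) applies are cyclic triangles. Lift such a triangle to $S$ and use Lemma 2 with $D=3$ and $N=2$. Up to a root of unity, $c_\gamma=1+\zeta^{\pm2}$, which is a unit. So the triangle has sum $0$.

Thus $T$ is admissible, $|T|\le3n+1$, and every non-collinear triple is transitive.

The following sets of edges cannot occur in $S$.

- **(F1)** Three disjoint edges whose endpoints in $T$ form a line.
- **(F2)** $(g,x),(h,y),(g,z)$, where $g\ne h$, $x\to y\to z$ and $x\to z$.
- **(F3)** $(g,x),(g,y),(h,y),(h,z)$, under the same conditions as in (F2).

To see this, let $\gamma$ consist of the listed edges, with $(h,y)$ taken twice in (F2). In each case $\gamma$ is $6$-balanced.

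In (F1) and (F2), $P_\gamma$ is a monomial times $3(1+\xi)$ and $4(1+\xi+\xi^2)$ respectively, where $\xi$ has order $6$. Both are nonzero.

In (F3), let $a,b,c$ be the matrices of the last three edges, and put $\rho=-\zeta$. Then $ab=-ba$, $ac=-\rho ca$ and $bc=\rho cb$. The six products of $a,b,c$ sum to $-2\rho\,cab$, so $P_\gamma=-8\rho X_{(g,x)}cab\ne0$.

By Lemma 1, the edges in (F1) agree modulo $2$, and those in (F2) or (F3) agree modulo $3$. Each conclusion is false.

**The components.** Suppose that distinct $g,h\in\Gamma$, both of degree at least $2$, have a common neighbour $y$. Let $x\ne y$ be a neighbour of $g$, and let $z\ne y$ be a neighbour of $h$.

Then $x,y,z$ lie on a line. Otherwise they form a transitive triple, which gives (F3) if $y$ is its middle element and (F2) if not. Hence all neighbours of $g$ and $h$ lie on one line.

It follows that in a component containing a cycle, all $T$-vertices lie on one line. If there are three of them, (F1) forces the cycle to have length $4$. It also forces the third point to be adjacent to a $\Gamma$-vertex of this cycle, and it then excludes any further $\Gamma$-vertex.

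So a component with $a$ vertices in $\Gamma$ and $b$ vertices in $T$ is of one of three types.

| Type | Description | Number of edges |
|---|---|---|
| I | a tree | $a+b-1\le2a+b-2$ |
| II | $b=2$, containing a $4$-cycle | at most $2a=2a+b-2$ |
| III | $a=2$, $b=3$, containing a $4$-cycle | at most $6=2a+b-1$ |

Let $r\le n$ be the number of components of type III.

**Case 1: there is no component of type II.** If there is no tree either, then $|S|\le6r\le6n$. Otherwise
$$|S|\le6r+(2n+1-2r)+(3n+1-3r)-1\le6n+1.$$

**Case 2: there is a component of type II.** Let its $T$-vertices be $x\to y$. By (F1), no third point of $T$ is collinear with $x,y$. By (F2), no $z\in T$ satisfies $x\to z\to y$.

If $|T|=3n+1$, Proposition 7 puts one of $x,y$ on a full line $L\subset T$, which cannot contain the other. Since $L$ is a cyclic triangle, Lemma 5 then gives $z\in L$ with $x\to z\to y$. Therefore $|T|\le3n$, and
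$$2|\Gamma|+|T|\le7n+2.$$

If there is another component of type I or II, or if $r\ge2$, the table gives $|S|\le7n-2$. Otherwise $3r+2\le3n$, so $r\le n-1$ and
$$|S|\le2(2n+1-2r)+6r\le6n.$$
This proves Theorem B. ∎

## 6. Proof of Theorem C

Suppose that $A$ is a division algebra of degree $4$ containing a $4$-central subspace $V$ of dimension $6$.

If $e=2$ in (1), an orthogonal basis of $V$ consists of six anticommuting elements. These generate a central simple algebra of degree $8$, which is impossible. So $e=4$, and every $u\in V$ has characteristic polynomial $t^4-f(u)$.

Write $\operatorname{tr}$ for the reduced trace. The three middle coefficients vanish identically on $V$. Differentiating them gives
$$\operatorname{tr}(u)=\operatorname{tr}(wu)=\operatorname{tr}(wu^2)=0\qquad(u,w\in V).\tag{5}$$

### Step 1. A distinguished plane

Fix $0\ne x\in V$, and put $z=x^2$ and $L=F(z)$. Write $A=A^+\oplus A^-$, where $A^+$ commutes and $A^-$ anticommutes with $z$. Then $A^+$ is a quaternion algebra over the quadratic field $L$.

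Let $\Pi=V\cap A^+$, and let $V^-$ be the projection of $V$ to $A^-$.

For $u\in V$ we have $\operatorname{tr}(u)=\operatorname{tr}(zu)=0$. So $u^+$ is a pure quaternion, and $(u^+)^2\in L$. Then (5) gives
$$\operatorname{tr}(wu^2)=0\qquad(w\in\Pi,\ u\in V^-).\tag{6}$$

The quadratic form $\operatorname{tr}(xu^2)$ is nondegenerate on the $8$-dimensional space $A^-$. Indeed, an element of its radical anticommutes with $x$, and hence commutes with $z$. Thus $\dim V^-\le4$ and $\dim\Pi\ge2$.

For $w\in\Pi$, the square $w^2\in L$ has trace $0$, so $w^2\in Fz$. If $\dim\Pi\ge3$, diagonalizing the form $w\mapsto w^2/z$ gives three pairwise anticommuting nonzero elements of $\Pi$. Their product $\ell$ is central in $A^+$, and $\ell^2\in F^\times z$.

Writing $\ell=a+bz$ with $a,b\in F$, we obtain $a^2+b^2z^2=0$. Since $\sqrt{-1}\in F$, this makes $z^2$ a square in $F$, which is impossible. Hence
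$$\dim\Pi=2,\qquad\dim V^-=4.$$

### Step 2. Coordinates

Choose $0\ne w\in\Pi$ anticommuting with $x$, and put $h=x^{-1}w$. Then $h^2\in F$, $hx=-xh$, and $F(z,h)$ is a biquadratic maximal subfield.

Extend scalars to a separable closure of $F$, and identify this subfield with the diagonal matrices. We may take $z$ proportional to $\operatorname{diag}(1,1,-1,-1)$ and $h$ proportional to $\operatorname{diag}(1,-1,1,-1)$. After a diagonal conjugation, $\Pi=x\langle1,h\rangle$ is spanned by
$$n_1=e_{12}+e_{34},\qquad n_2=e_{21}-e_{43}.$$
These span the only two nilpotent lines of $\Pi$.

Write an element of $A^-$ as
$$u=\begin{pmatrix}0&0&r+r'&a\\0&0&a'&r'-r\\ s-s'&b&0&0\\ b'&-s-s'&0&0\end{pmatrix}.$$
Direct multiplication gives
$$\operatorname{tr}(n_2u^2)=2(br-as),\qquad\operatorname{tr}(n_1u^2)=2(b'r'-a's').$$

By (6), the projections of $V^-$ to the unprimed and to the primed coordinates are totally isotropic for these forms. Each has dimension at most $2$. Since $\dim V^-=4$, we get $V^-=U_1\oplus U_2$, where $U_1$ is a plane in the unprimed coordinates on which $as=br$, and $U_2$ is a plane in the primed coordinates on which $a's'=b'r'$. Intrinsically, $U_j$ consists of the elements of $V^-$ that anticommute with $n_j$.

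The orthogonal complement of $\Pi$ in $\mathfrak{sl}_2\times\mathfrak{sl}_2$ is the sum of $\Pi$ and the diagonal part. By (5), each $u\in V^-$ therefore has a unique lift
$$u+\delta\in V,\qquad\delta=\operatorname{diag}(\alpha,-\alpha,\beta,-\beta).$$
Put $P=\alpha+\beta$ and $M=\alpha-\beta$. These are linear forms on $V^-$.

The third characteristic coefficient of $u+\delta$ is $\pm\operatorname{tr}(\delta u^2)$. This is an identity over $\mathbb Z$, so it also holds in characteristic $3$. The vanishing of the second and third coefficients reads
$$\tfrac12(P^2+M^2)+ab'+a'b+2rs-2r's'=0,\tag{7}$$
$$2P(r's-rs')+M(ab'-a'b)=0.\tag{8}$$

### Step 3. No coordinate vanishes identically on $V^-$

The absolute Galois group of $F$ preserves $V^-$ and $\Pi$. It permutes the diagonal idempotents through the Klein four-group.

An element inducing $(13)(24)$ fixes the lines of $n_1$ and $n_2$, and hence fixes $U_1$ and $U_2$. An element inducing $(12)(34)$ exchanges them.

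It follows that if one of $a,b,a',b'$ vanishes on $V^-$, then all four do. The same holds for $r,s,r',s'$. In either case the other four are coordinates on $V^-$. Then (7) equates a quadratic form of rank $4$ with one of rank at most $2$, which is impossible.

### Step 4. The contradiction

The two rulings of the quadric $as=br$ show that $U_1$ is given by
$$(a,b)=\mu(r,s)\qquad\text{or}\qquad(b,s)=\nu(a,r),$$
with a nonzero constant $\mu$ or $\nu$. The same holds for $U_2$.

Suppose both planes are of the first kind, with constants $\mu,\mu'$. Then (8) gives $2P=\mu\mu'M$. Restricting (7) to $U_1$ makes $rs$ a multiple of the square of a linear form. This is impossible, since $r$ and $s$ are independent.

Otherwise we may assume that $U_1$ is of the second kind; the argument for $U_2$ differs only in signs. On $U_1$, with coordinates $a,r$, equation (7) reads
$$P^2+M^2=-4\nu r^2.\tag{9}$$
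Factoring the left side shows that $P$ and $M$ do not involve $a$.

The coefficients of $a$ in (7) and (8) now give
$$b'+\nu a'=0,\qquad M(b'-\nu a')=0.$$
Since $a'\ne0$, we get $M=0$. The equation $a's'=b'r'$ gives $s'=-\nu r'$. Then (8) becomes $4\nu Prr'=0$, so $P=0$. This contradicts (9). ∎

## 7. Proof of Theorem D

Let $A$ have degree $d$, and let $V$ be $d$-central of dimension $m\ge2$. Let $f$ be the form in (1), of degree $e\ge2$. Since $A$ is a division algebra, $f$ has no nontrivial zero over $F$.

We bound the rank of the Hessian of $f$, in the spirit of Mignon and Ressayre [MR].

### The Hessian determinant is nonzero

This follows from an argument of Gordan and Noether [GN]. If the Hessian determinant vanishes identically, the partial derivatives of $f$ satisfy a polynomial relation $R(\nabla f)=0$ over $F$. Choose $R$ of least degree, and put $h=(\nabla R)(\nabla f)\ne0$.

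Differentiating the relation shows that the derivation $\partial=\sum h_i\partial_i$ kills every $\partial_jf$. It therefore kills every $h_j$. Hence $\partial^2f=0$, and
$$0=\partial^ef=e!\,f(h).$$
Evaluating $h$ at a suitable $F$-point gives a nontrivial zero of $f$, a contradiction.

### A formula for the Hessian

Pass to $\bar F$, and choose $x\in V$ with $f(x)=1$ at which the Hessian is nondegenerate. Write $x=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, where each $e$th root of unity occurs $d/e$ times.

By Euler's identity, $W=\ker df_x$ is the orthogonal complement of $x$ for the Hessian. So for $w\in W$,
$$f(x+\varepsilon w)^{1/e}=1+\varepsilon^2q(w)+O(\varepsilon^3),$$
where $q$ is a nondegenerate quadratic form on the $(m-1)$-dimensional space $W$.

Applying a spectral projector of $x+\varepsilon w$ to the $i$th basis vector $e_i$ gives an eigenvector $e_i+\varepsilon\eta+\cdots$ with eigenvalue $\lambda_i(1+\varepsilon^2q(w)+\cdots)$.

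At first order, $w_{ji}=(\lambda_i-\lambda_j)\eta_j$. In particular $w_{ji}=0$ whenever $\lambda_i=\lambda_j$. At second order, the $i$th coordinate gives $\lambda_iq(w)=\sum_jw_{ij}\eta_j$. Thus, for every $i$,
$$q(w)=\sum_{j:\,\lambda_j\ne\lambda_i}\frac{w_{ij}w_{ji}}{c_{ij}},\qquad c_{ij}=\lambda_i(\lambda_i-\lambda_j).\tag{10}$$

Hence $m-1\le2(d-d/e)$. If $e<d$, this gives $m\le2d-3$. From now on, assume $e=d$.

### Comparing different eigenvalues

Formula (10) embeds $W$ isometrically in a quadratic space $H_i$ of dimension $2d-2$, with coordinates $(w_{ij},w_{ji})_{j\ne i}$. For any orthonormal basis of $H_i$ with respect to its polar form, inversion of the Gram matrix gives
$$\sum_h h_{ij}^2=\sum_h h_{ji}^2=0,\qquad\sum_h h_{ij}h_{ji}=c_{ij},\tag{11}$$
where $h$ runs over the basis.

Fix an orthonormal basis of $W$. If $m=2d-1$, it is a basis of every $H_i$. Then (11) gives $c_{ij}=c_{ji}$, that is, $\lambda_i^2=\lambda_j^2$ for all $i,j$. This is false for $d\ge3$. So $m\le2d-2$.

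Suppose that $m=2d-2$ and that $d$ is odd. Complete the basis of $W$ to an orthonormal basis of $H_i$ by one vector $\nu^i$. Subtracting (11) for $H_j$ from (11) for $H_i$ gives
$$(\nu^i_{ij})^2=(\nu^j_{ij})^2,\qquad(\nu^i_{ji})^2=(\nu^j_{ji})^2,\qquad\nu^i_{ij}\nu^i_{ji}-\nu^j_{ij}\nu^j_{ji}=\lambda_i^2-\lambda_j^2\ne0.$$

The two products in the last equation have equal squares and are unequal, so they are opposite. Hence $2\nu^i_{ij}\nu^i_{ji}=\lambda_i^2-\lambda_j^2$. Since $\nu^i$ is a unit vector,
$$1=\sum_{j\ne i}\frac{2\nu^i_{ij}\nu^i_{ji}}{c_{ij}}=\sum_{j\ne i}\frac{\lambda_i+\lambda_j}{\lambda_i}=d-2.$$
Thus $d=3$. This proves Theorem D. ∎
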